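\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\bfr}{\mathrm{bf}}
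\newcommand{\res}{\mathrm{res}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Intrinsic Bi-Freeness]{Intrinsic Bi-Freeness and the Spectra \\ of Dependent Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bi-free probability controls the spectra of polynomials in random matrices that act on different legs of a tensor product and depend on one another. The matrices may be Gaussian or sums of independent bounded terms, and the only restriction on their covariance is a smallness condition on each matrix separately. For two legs, the spectrum lies close to that of the corresponding bi-free operator. For more legs, only correlations within disjoint pairs of legs survive, and each pair is described by a bi-free operator. We also prove reverse inclusions, determine the spectrum of isotropic pairs in terms of bi-free central limit distributions, and describe how the spectrum of a regular graph passes to completely positive maps with random Kraus operators supported on its edges.
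\end{abstract}

\maketitle

\section{Introduction}

Free independence predicts the spectra of large random matrices as well as their moments. Haagerup and Thorbj{\o}rnsen \cite{HT} proved this for the Gaussian unitary ensemble (GUE). Bandeira, Boedihardjo, and van Handel \cite{BBvH} found that the symmetry of the GUE is not needed. If $\sum g_\alpha A_\alpha$ is any Gaussian matrix whose entries have a covariance matrix of small norm, then its spectrum lies close to that of the operator obtained by replacing the $g_\alpha$ with free semicircular variables. This phenomenon is known as intrinsic freeness. It was made two-sided in \cite{BCSvH} and extended to sums of independent matrices in \cite{BvH}.

Voiculescu's bi-free independence \cite{V} treats left and right actions together. Skoufranis \cite{S1} located the classical, free, Boolean, and monotone independences inside it, and showed that it passes to matrices acting by left and right multiplication. He used this construction in \cite{S2} to obtain matrix models for bi-free distributions. These results concern moments. One would like to know whether bi-free operators also control spectra, in the generality in which free operators do.

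Left and right multiplications are operators of the form $X\otimes 1$ and $1\otimes Y$. They commute, and the hypothesis of intrinsic freeness fails for them. The sharp results that we know of concern particular ensembles. For independent GUE or Haar unitary matrices on the two legs, the limit is a minimal tensor product. Hayes \cite{H} reduced the Peterson--Thom conjecture to this statement, which was proved in \cite{BeC,BC2}; see also \cite{CGvH,MdlS,Pa}. Bordenave and Collins \cite{BC1} treated one group element acting on all legs at once. For separate left and right actions of the same Haar unitaries, Hayes, Jekel, and Kunnawalkam Elayavalli \cite{HJK} formulated a conjectural analogue of the Akemann--Ostrand property.

This paper treats general covariances, arbitrary dependence between the legs, and any fixed number of legs. Let $T$ be a self-adjoint polynomial in random and deterministic matrices, each acting on one leg of a tensor product of dimension $D$. Suppose the entries of each single random matrix have a covariance matrix of norm $o(1/\log D)$. Suppose also that the matrices are jointly Gaussian, or are sums of independent terms of norm $o(1/\log D)$. Our main result, Theorem \ref{thm:main}, states that with high probability
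\[
\spec(T)\subseteq \bigcup_{\pi}\spec(T^{\bfr}_\pi)+[-o(1),o(1)].
\]
Here $\pi$ runs over the ways of grouping the legs into pairs and singletons. The operator $T^{\bfr}_\pi$ is obtained by using left and right semicircular operators for each pair, with different groups classically independent. The outcome is summarized below.
\begin{center}
\begin{tabular}{| l | l |}
\hline
\textbf{Position of the random matrices} & \textbf{Model for the spectrum}\\ \hline
One leg & free \\ \hline
Different legs, small cross-covariance & classically independent \\ \hline
Two correlated legs & bi-free \\ \hline
Three or more correlated legs & bi-free models of disjoint pairs \\ \hline
\end{tabular}
\end{center}
In particular, no independence with three or more faces is needed to bound the spectrum. The remaining five sections are arranged as follows.

Section \ref{sec:background} defines the random models and their bi-free counterparts. The latter are instances of the matrix construction in \cite[Section 6]{S1}.

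Section \ref{sec:main} states the main theorem. Besides the inclusion above, it shows that every point of the right-hand side is an approximate eigenvalue of $T$ or of a partly decoupled copy of $T$. The estimates are uniform in the dimensions and the covariance. They are obtained by compactness, so we get no explicit rate.

Section \ref{sec:toeplitz} studies the relations satisfied by creation operators on several legs. We show that these relations prevent any leg from being correlated with two others in the same irreducible component, and that positivity can be tested on vacuum vectors. For one leg, this is essentially Pimsner's universal property of Toeplitz algebras \cite{Pi}. Uniqueness theorems for Toeplitz algebras have been applied to strong convergence in \cite{GK,Sh}.

Section \ref{sec:proof} proves the main theorem. We write each random matrix as a creation operator plus its adjoint, up to a small error, and verify the relations approximately on functions of few variables. Splitting a Gaussian matrix into creation and annihilation parts in order to bound its norm is also the approach of \cite{BKNPW}.

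Section \ref{sec:isotropic} determines the spectrum for isotropic pairs of legs. Each eigenvalue $\lambda$ of the cross-covariance contributes the spectrum of a bi-free central limit system with correlation $\lambda$. We apply this to Kraus operators supported on a graph, a model for which Lancien and Youssef \cite{LY} obtained spectral gap bounds of the right order.

\section{Background on Tensor Models and Bi-Free Operators}
\label{sec:background}

This section fixes notation. Inner products are linear in the second variable, and $\Tr$ is the unnormalized trace.

\subsection{Left and Right Creation Operators}
Let $\F$ be the full Fock space over $\ell_2(\bN)$, let $\Omega$ be its vacuum, and let $P_\Omega$ be the projection onto $\bC\Omega$. The operators $l(h)\xi=h\otimes\xi$ and $r(h)\xi=\xi\otimes h$ satisfy
\begin{equation}\label{eq:fock}
\begin{gathered}
l(h)^*l(h')=r(h)^*r(h')=\langle h,h'\rangle 1,\qquad l(h)r(h')=r(h')l(h),\\
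l(h)^*r(h')-r(h')l(h)^*=\langle h,h'\rangle P_\Omega .
\end{gathered}
\end{equation}
The pairs $(l(h)+l(h)^*,\,r(h')+r(h')^*)$ have bi-free central limit distributions, and pairs built on mutually orthogonal subspaces are bi-free \cite{V}. We write $(e_\alpha)$ for the standard basis.

\subsection{Tensor Models}
Fix $k\geq 1$ and finite sets $I=I_1\sqcup\cdots\sqcup I_k$ and $J=J_1\sqcup\cdots\sqcup J_k$. Elements of $I_s$ and $J_s$ are said to lie on \emph{leg} $s$.

\begin{defn}
A \emph{tensor model} consists of dimensions $N_1,\ldots,N_k$, deterministic contractions $a_j\in M_{N_s}(\bC)$ for $j\in J_s$, and centred self-adjoint random matrices $X_i\in M_{N_s}(\bC)$ for $i\in I_s$, with $\|\bE X_i^2\|\leq 1$. It must be of one of two types.
\begin{enumerate}
\item In a \emph{bounded} model, $X_i=\sum_\nu Z_{i,\nu}$ is a finite sum of centred self-adjoint random matrices of norm at most $R$, and the tuples $(Z_{i,\nu})_{i\in I}$ are independent for different $\nu$.
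\item In a \emph{Gaussian} model, the real and imaginary parts of the entries of all the $X_i$ are jointly Gaussian. In this case we put $R=0$.
\end{enumerate}
All matrices act on their own legs of $\H=\bC^{N_1}\otimes\cdots\otimes\bC^{N_k}$. We put $D=\dim\H$ and
\[
v^2=\max_s\max_{i\in I_s}\sup\left\{\bE|\Tr(bX_i)|^2 \,:\, b\in M_{N_s}(\bC),\ \Tr(b^*b)\leq 1\right\}.
\]
\end{defn}

The traces defining $v$ are taken in $M_{N_s}(\bC)$. Thus $v$ places no restriction on the dependence between different matrices. A GUE matrix of size $N$ has $v^2=1/N$.

We can write
\[
X_i=\sum_{\alpha\in\Lambda} f_\alpha A_{i,\alpha},
\]
where $\Lambda\subseteq\bN$ is finite, the $f_\alpha$ are centred orthonormal real random variables, and the $A_{i,\alpha}$ are self-adjoint matrices. In a Gaussian model we take the $f_\alpha$ independent and Gaussian. In a bounded model we take $\Lambda=\bigsqcup_\nu\Lambda_\nu$, where $(f_\alpha)_{\alpha\in\Lambda_\nu}$ is an orthonormal basis for the real span of the real and imaginary parts of the entries of $(Z_{i,\nu})_{i\in I}$. Define
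\begin{align*}
\eta_{ij}(a)&=\bE[X_iaX_j]=\sum_\alpha A_{i,\alpha}aA_{j,\alpha} &&(i,j\in I_s,\ a\in M_{N_s}(\bC)),\\
K_{ij}&=\bE[X_iX_j]=\sum_\alpha A_{i,\alpha}A_{j,\alpha}\in B(\H) &&(i,j\text{ on different legs}).
\end{align*}
The maps $\eta_{ij}$ and the \emph{cross-covariances} $K_{ij}$ have norm at most $1$, and $K_{ij}=K_{ij}^*=K_{ji}$.

\subsection{Bi-Free Models}
Let $\P_{\leq2}(k)$ be the set of partitions of $\{1,\ldots,k\}$ into blocks of size one or two. Let $0_k$ be the partition into singletons. Let $Q$ be a self-adjoint non-commutative $*$-polynomial in self-adjoint variables indexed by $I$ and further variables indexed by $J$, and put $T=Q(X,a)\in B(\H)$.

\begin{cons}\label{cons:bifree}
Let $\pi\in\P_{\leq2}(k)$. Take a copy $\F_B$ of $\F$ for each block $B\in\pi$. For $i\in I_s$ with $s\in B$, define an operator on $\H\otimes\bigotimes_{B\in\pi}\F_B$ by
\[
t_i^\pi=\sum_\alpha A_{i,\alpha}\otimes l(e_\alpha)\quad\text{if }s=\min B,\qquad\qquad
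t_i^\pi=\sum_\alpha A_{i,\alpha}\otimes r(e_\alpha)\quad\text{otherwise},
\]
where the creation operators act on $\F_B$. Let $T_\pi^{\bfr}$ be the value of $Q$ at the operators $t_i^\pi+(t_i^\pi)^*$ and $a_j\otimes 1$, and let
\[
\Sigma=\bigcup_{\pi\in\P_{\leq2}(k)}\spec(T_\pi^{\bfr}).
\]

We also define a \emph{resampled model}. Take an independent copy of the whole family $(X_i)_{i\in I}$ for each block $B\in\pi$, and use that copy on the legs in $B$. Let $T_\pi^{\res}$ be the resulting value of $Q$. We take these to be independent for different $\pi$.
\end{cons}

\begin{rem}
Up to unitary equivalence, $T_\pi^{\bfr}$ depends on the $X_i$ only through the joint covariance of their entries. Indeed, two expansions with the same covariance differ by an orthogonal transformation of $\ell_2(\bN)$.

Splitting a pair of $\pi$ into singletons can only shrink the spectrum. To see this, choose $\beta\notin\Lambda$ and restrict to the vectors $\xi\otimes e_\beta\otimes\xi'$ in $\F_B$, with $\xi,\xi'$ in the Fock space over $\bC^\Lambda$. In particular, for $k=2$ the set $\Sigma$ is the spectrum of the single operator attached to the one-block partition $1_2$.

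If moreover $N_1=N_2=N$, then $\H\otimes\F=M_N(\F)$, and the two legs act by left and right matrix multiplication. The summands corresponding to different $\alpha$ are then bi-free with amalgamation over $M_N(\bC)$ by \cite[Theorem 6.3.1]{S1}.
\end{rem}

\section{Intrinsic Bi-Freeness}
\label{sec:main}

This section states the main result and discusses its hypotheses. The proof is completed in Section \ref{sec:proof}.

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
For every self-adjoint $*$-polynomial $Q$ and every $\eps>0$ there is $\delta>0$ such that the following hold for every tensor model and every integer $n\geq1$ with
\[
v\sqrt n+Rn\leq\delta .
\]
\begin{enumerate}
\item With probability at least $1-D2^{-n}$,
\[
\spec(T)\subseteq\Sigma+[-\eps,\eps].
\]
\item With probability at least $1-2^{-n}$,
\[
\Sigma\subseteq\bigcup_{\pi\in\P_{\leq2}(k)}\spec(T^{\res}_\pi)+[-\eps,\eps].
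\]
\item Suppose also that $\|K_{ij}\|\leq\delta$ for all $i,j$ on different legs. Then, with probability at least $1-2D2^{-n}$, the Hausdorff distance between $\spec(T)$ and $\spec(T^{\bfr}_{0_k})$ is at most $\eps$.
\end{enumerate}
\end{thm}

One normally takes $n$ to be a multiple of $\log D$. Norms of polynomials that are not self-adjoint are obtained from $Q^*Q$. Bounded means can be included among the $a_j$. Matrix coefficients can be placed on an additional leg with $I_s=\emptyset$, so their size enters only through $\log D$.

\subsection{Remarks and Examples}

\begin{rem}
For $k=1$, the theorem is a qualitative form of the results of \cite{BBvH,BCSvH,BvH}. These cannot be applied on $\H$ when there are two legs of the same size $N$. If $\|\bE X^2\|=1$, then $X$ has $v^2\geq 1/N$, and passing from $X$ to $X\otimes1$ multiplies $v^2$ by $N$.

The scale $v\sqrt{\log D}$ is optimal. Let $X$ be block diagonal with independent GUE blocks of a large size $b$, and let $D$ be about $\exp(5b)$. Then $v^2\log D$ is about $5$ and $\Sigma=[-2,2]$ for $Q=x$. However, some diagonal entry of $X$ exceeds $3$ with high probability.
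\end{rem}

\begin{rem}
The resampled copies in part (2) cannot be omitted in general. Put a GUE matrix $X$ on the first leg and $\overline X$ on the second. Let $(u_j)$ be a quantum expander \cite{Ha}, and use the deterministic matrices $u_j\otimes1$ and $1\otimes\overline{u_j}$. The projection $p$ onto $\sum_q e_q\otimes e_q$ is then a limit of polynomials in these matrices, uniformly in the dimension. The operator $p(X\otimes1-1\otimes\overline X)^2p$ is zero, but after the legs are resampled independently it is close to $2p$.
\end{rem}

\begin{exam}
Part (3) applies to independent legs with general covariances, and also to many strongly dependent legs. Let $\sigma_1,\ldots,\sigma_k$ be non-trivial irreducible unitary representations of a compact group, none of them equivalent to another or to the conjugate of another. Let $g_1,\ldots,g_\Delta$ be independent Haar distributed elements. On leg $s$ put
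\[
X_s=\frac{1}{2\sqrt\Delta}\sum_{\nu=1}^\Delta\left(\sigma_s(g_\nu)+\sigma_s(g_\nu)^*\right),
\]
and obtain further matrices from further independent batches of elements. Schur orthogonality shows that $v^2\leq1/\min_sN_s$ and that all cross-covariances vanish. Also $R\leq\Delta^{-1/2}$. If $\min_s N_s\gg\log D$ and $\Delta\gg\log^2D$, then every self-adjoint polynomial has asymptotically the spectrum given by classically independent legs, although all legs use the same group elements.
\end{exam}

\section{Toeplitz Systems with Several Legs}
\label{sec:toeplitz}

This section contains the operator-algebraic part of the proof. Fix unital C$^*$-algebras $\A_1,\ldots,\A_k$ and linear maps $\eta_{ij}:\A_s\to\A_s$ for $i,j\in I_s$.

\subsection{The Relations}

\begin{defn}
A \emph{Toeplitz system} is a Hilbert space $\G$ with commuting unital $*$-representations of $\A_1,\ldots,\A_k$ and bounded operators $(t_i)_{i\in I}$ satisfying the following conditions.
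\begin{enumerate}
\item[(T1)] $t_i^*at_j=\eta_{ij}(a)$ for $i,j\in I_s$ and $a\in\A_s$.
\item[(T2)] If $i\in I_s$ and $s'\neq s$, then $t_i$ commutes with $\A_{s'}$ and with every $t_j$, $j\in I_{s'}$.
\item[(T3)] If $i$ and $j$ lie on different legs, then $\kappa_{ij}:=t_i^*t_j-t_jt_i^*$ is self-adjoint and commutes with every $t_l$ on a third leg.
\end{enumerate}
For $\pi\in\P_{\leq2}(k)$, it is a \emph{$\pi$-system} if $\kappa_{ij}=0$ whenever the legs of $i$ and $j$ lie in different blocks of $\pi$.
\end{defn}

Note that $\kappa_{ji}=\kappa_{ij}^*=\kappa_{ij}$, and that $\kappa_{ij}$ commutes with $\A_s$ and with $t_l^*$ on any third leg. For a set $B$ of legs, let $\C_B$ be the $*$-algebra of operators generated by the $\A_s$ and the $t_i$ on those legs. Let $\C=\C_{\{1,\ldots,k\}}$. In a $\pi$-system, the algebras $\C_B$ for $B\in\pi$ commute with one another.

By (\ref{eq:fock}), the operators $t_i^\pi$ of Construction \ref{cons:bifree} form a $\pi$-system. For $i$ and $j$ on the two legs of a pair $B\in\pi$, we have $\kappa_{ij}=K_{ij}\otimes P_\Omega$, where $P_\Omega$ acts on $\F_B$.

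The next lemma is the reason that only pairs of legs occur in Theorem \ref{thm:main}.

\begin{lem}\label{lem:pairs}
In a Toeplitz system, let $i,l\in I_s$, let $a\in\A_s$, and let $j$ lie on a leg $s'\neq s$. Then $\kappa_{ij}at_l=0$. If $m$ lies on a leg other than $s$ and $s'$, then $\kappa_{ij}a\kappa_{lm}=0$.
\end{lem}
\begin{proof}
By (T1) and (T2),
\[
\kappa_{ij}at_l=t_i^*at_lt_j-t_jt_i^*at_l=\eta_{il}(a)t_j-t_j\eta_{il}(a)=0 .
\]
Since $\kappa_{lm}=t_m^*t_l-t_lt_m^*$ and $t_m^*$ commutes with $\kappa_{ij}a$, it follows that
\[
\kappa_{ij}a\kappa_{lm}=t_m^*(\kappa_{ij}at_l)-(\kappa_{ij}at_l)t_m^*=0. \qedhere
\]
\end{proof}

\subsection{Vacuum Moments}
Let $\W$ be the unital $*$-algebra freely generated by $\A_1,\ldots,\A_k$, symbols $t_i$, and self-adjoint symbols $\kappa_{ij}$. Each Toeplitz system is a representation of $\W$. Let $\W_0$ be the subalgebra generated by the $\A_s$ and the $\kappa_{ij}$. Let $\W_1$ be the subalgebra generated by $\W_0$ and the elements $x_i=t_i+t_i^*$. A vector $\xi$ in a Toeplitz system is a \emph{vacuum vector} if $t_i^*z\xi=0$ for all $i\in I$ and $z\in\W_0$.

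\begin{lem}\label{lem:vacuum}
Let $\pi\in\P_{\leq2}(k)$. For every $y\in\W$ there is $E_\pi(y)\in\W_0$, involving only those $\kappa_{ij}$ whose legs form a block of $\pi$, such that
\[
\langle\xi,y\xi\rangle=\langle\xi,E_\pi(y)\xi\rangle
\]
for every vacuum vector $\xi$ in every $\pi$-system. If $y$ is self-adjoint, then $E_\pi(y)$ can be chosen self-adjoint. Furthermore, $\W\xi=\W_1\xi$ for every such $\xi$.
\end{lem}
\begin{proof}
We rewrite words by rules that are valid in every $\pi$-system. First discard all words containing a $\kappa_{ij}$ whose legs lie in different blocks. Call the symbols $t_i$ and $t_i^*$ \emph{letters}.

Consider a subword $t_i^*zt_j$, where $z$ is a monomial in $\W_0$. Let $B$ be the block containing the leg of $i$. Write $z=z'z_B$, where $z_B$ collects the factors belonging to $B$. If the leg of $j$ is not in $B$, then
\[
t_i^*zt_j=z't_jt_i^*z_B.
\]

Suppose the leg of $j$ is in $B$. If $z_B$ has a factor $\kappa$, then Lemma \ref{lem:pairs}, applied to the last such factor, gives $z_Bt_j=0$. Otherwise $z_B=aa'$, where $a$ belongs to the leg of $i$ and $a'$ to the other leg of $B$ (with $a'=1$ if $B$ is a singleton). In that case
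\[
t_i^*zt_j=\begin{cases} z'\eta_{ij}(a)a' &\text{if $i$ and $j$ lie on the same leg,}\\ z'a'(t_jt_i^*+\kappa_{ij})a&\text{otherwise.}\end{cases}
\]

Each rule removes two letters or moves a starred letter to the right of an unstarred one. The process therefore ends in a combination of words in which all unstarred letters precede all starred ones. Such a word has expectation zero at a vacuum vector unless it has no letters. Let $E_\pi(y)$ be the sum of the terms without letters. If $y=y^*$, replace it by its real part.

The same reduction shows that $\W\xi$ is spanned by the vectors $z_0t_{i_1}z_1\cdots t_{i_p}z_p\xi$ with $z_0,\ldots,z_p\in\W_0$. No rule increases the number of unstarred letters. Hence such a vector differs from $z_0x_{i_1}z_1\cdots x_{i_p}z_p\xi$ by a combination of vectors of the same form with smaller $p$. Induction on $p$ gives $\W\xi=\W_1\xi$.
\end{proof}

\subsection{A Test for Positivity}
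For a pair of legs $B=\{s,s'\}$, let $\V_B$ be the closed span of the ranges of the operators $aa'\kappa_{ij}$, where $a\in\A_s$, $a'\in\A_{s'}$, $i\in I_s$, and $j\in I_{s'}$. This space is invariant under $\A_s$, $\A_{s'}$, these $\kappa_{ij}$, and the algebras $\C_{\{s''\}}$ with $s''\notin B$. By taking adjoints in Lemma \ref{lem:pairs}, we see that $t_l^*\V_B=0$ for $l\in I_s\cup I_{s'}$.

\begin{lem}\label{lem:decomposition}
Every Toeplitz system is a direct sum $\bigoplus_{\pi\in\P_{\leq2}(k)}\G_\pi$, where $\G_\pi$ is a $\pi$-system in which $\C_B\V_B$ spans a dense subspace for every pair $B\in\pi$.
\end{lem}
\begin{proof}
Fix $B=\{s,s'\}$. Let $\G_B$ be the closed span of the vectors $uu'\xi$, where $\xi\in\V_B$, where $u$ is a product of elements of $\A_s$ and unstarred letters on leg $s$, and where $u'$ is a similar product on leg $s'$. The operators $u$ and $u'$ commute. By (T2), $\G_B$ is invariant under all the algebras $\A_{s''}$ and all unstarred letters.

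Let $l\in I_s$ and let $m$ lie on a leg outside $B$. Then $\kappa_{lm}$ commutes with $u'$. If $u$ contains a letter, then $\kappa_{lm}u=0$ by the first part of Lemma \ref{lem:pairs}. If it does not, then $\kappa_{lm}u\xi=0$ by the second part. The same holds with $s$ and $s'$ exchanged. Therefore
\begin{equation}\label{eq:monogamy}
\kappa_{lm}\G_B=0\quad\text{whenever exactly one of $l$ and $m$ lies on a leg of $B$.}
\end{equation}

We next show that $t_l^*uu'\xi\in\G_B$ for every $l\in I$, by induction on the number of letters in $uu'$. If there are none, then $t_l^*uu'\xi\in\V_B$. Otherwise write $uu'\xi=bt_j\zeta$, where $j$ lies on a leg of $B$, the element $b$ belongs to the algebra of that leg, and $\zeta$ is a vector of the same form with fewer letters. If $l$ lies on the leg of $j$, then $t_l^*bt_j\zeta=\eta_{lj}(b)\zeta\in\G_B$. If not, then
\[
t_l^*bt_j\zeta=bt_jt_l^*\zeta+b\kappa_{lj}\zeta .
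\]
The first term is in $\G_B$ by induction. The second is in $\V_B$ if $l$ lies on the other leg of $B$, and is zero by (\ref{eq:monogamy}) otherwise.

Thus $\G_B$ is the closed span of the spaces $\C\kappa_{ij}\G$ with $i\in I_s$ and $j\in I_{s'}$. It is invariant under both $\C$ and $\C'$, so the projection $\hat p_B$ onto it is central in $\C''$. These $\kappa_{ij}$ vanish on $\G_B^\perp$. By (\ref{eq:monogamy}), $\hat p_B\hat p_{B'}=0$ whenever $B$ and $B'$ share exactly one leg. Hence the joint eigenspaces of the projections $\hat p_B$ are indexed by collections of disjoint pairs, and they give the required decomposition.
\end{proof}

\begin{prop}\label{prop:test}
Suppose a self-adjoint element $w\in\W$ is not positive on a Toeplitz system $\G$. Then there are $\pi\in\P_{\leq2}(k)$, an element $y\in\W_1$, and a vector $\xi\in\G$ lying in $\V_B$ for every pair $B\in\pi$, such that
\[
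\langle\xi,E_\pi(y^*wy)\xi\rangle<0 .
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:decomposition}, we may assume that $\G=\G_\pi$ for some $\pi$. For each singleton $\{s\}\in\pi$, tensor $\G$ with a new copy of $\ell_2(\bN)$ and replace $t_i$ by $t_i\otimes U$ for $i\in I_s$, where $U$ is the unilateral shift. The result is a $\pi$-system $\widetilde\G$, on which $\W_0$ acts through its action on $\G$. There are unit vectors in $\ell_2(\bN)$ that are almost fixed by both $U$ and $U^*$. Testing against them shows that $w$ is not positive on $\widetilde\G$.

We define a projection $p_B\in\C_B''$ on $\widetilde\G$ for each block $B\in\pi$. For a pair $B$, let $p_B$ project onto the space $\V_B$ of the new system. For $B=\{s\}$, let $p_B$ project onto the orthogonal complement of the spaces $\A_st_i\widetilde\G$ with $i\in I_s$.

In both cases $\C_Bp_B\widetilde\G$ spans a dense subspace. For pairs this is Lemma \ref{lem:decomposition}. For a singleton, grade $\widetilde\G$ by the basis of the corresponding copy of $\ell_2(\bN)$. The algebra $\A_s$ preserves degree, and each $t_i$ with $i\in I_s$ raises it by one. Hence
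\[
\widetilde\G^{(q)}=p_B\widetilde\G^{(q)}\oplus\overline{\operatorname{span}}\left\{\A_st_i\widetilde\G^{(q-1)} : i\in I_s\right\},
\]
where the second summand is absent in the lowest degree. Density follows by induction on $q$.

The algebras $\C_B''$ for $B\in\pi$ commute. Therefore $p=\prod_{B\in\pi} p_B$ is a projection, and $\C p\widetilde\G$ spans a dense subspace. The range of $p$ is invariant under $\W_0$ and is annihilated by every $t_i^*$, so it consists of vacuum vectors.

It follows that the direct sum of the cyclic subrepresentations generated by the vectors $\zeta\in p\widetilde\G$ is faithful on the norm closure of $\C$. So $w$ is not positive on one of them. By Lemma \ref{lem:vacuum} there is $y\in\W_1$ with
\[
\langle\zeta,E_\pi(y^*wy)\zeta\rangle=\langle y\zeta,wy\zeta\rangle<0 .
\]
Expand $\zeta$ in the standard basis of the added tensor factors. One of its coordinates is the required vector $\xi$.
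\end{proof}

\section{Random Matrices as Creation Operators}
\label{sec:proof}

This section produces Toeplitz systems from bounded tensor models and proves Theorem \ref{thm:main}.

\subsection{Approximate Relations}
Fix a bounded model. Let $\L$ be the $L^2$-space of the product of the laws of the tuples $(Z_{i,\nu})_{i\in I}$. Random matrices act on $\H\otimes\L$ by multiplication. Let $\bE_\nu$ be the projection on $\L$ that integrates out coordinate $\nu$, and let $q_\nu=1-\bE_\nu$. These projections commute. Let $\Pi_n$ be the spectral projection of $\sum_\nu q_\nu$ for the interval $[0,n]$.

For $\alpha\in\Lambda_\nu$, put $c_\alpha=f_\alpha\bE_\nu$. Define
\[
t_{i,\nu}=Z_{i,\nu}\bE_\nu\qquad\text{and}\qquad t_i=\sum_\nu t_{i,\nu}=\sum_\alpha A_{i,\alpha}\otimes c_\alpha .
\]
Each of $X_i$, $t_i$, and $t_i^*$ maps the range of $\Pi_n$ into the range of $\Pi_{n+1}$.

\begin{lem}\label{lem:approx}
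The following hold for every $n\geq1$.
\begin{enumerate}
\item $\|(X_i-t_i-t_i^*)\Pi_n\|\leq nR$.
\item If $i,j\in I_s$ and $a\in M_{N_s}(\bC)$ is a contraction, then $\|(t_i^*at_j-\eta_{ij}(a))\Pi_n\|\leq nR^2+2nv^2$.
\item If $i$ and $j$ lie on different legs, then $t_it_j=t_jt_i$ and $\|(t_i^*t_j-t_jt_i^*-K_{ij})\Pi_n\|\leq2nR^2$.
\item If $\xi\in\H$ and $\phi\in\Pi_n\L$ are unit vectors, then $\|t_i^*(\xi\otimes\phi)\|\leq v\sqrt n$.
\end{enumerate}
\end{lem}
\begin{proof}
We use two observations. First, suppose $Y_\nu=q_\nu Y_\nu q_\nu$ acts only on $\H$ and on coordinate $\nu$. On each joint eigenspace of the $q_\nu$ inside the range of $\Pi_n$, at most $n$ of the $Y_\nu$ are non-zero. Hence
\begin{equation}\label{eq:few}
\Big\|\sum_\nu Y_\nu\Pi_n\Big\|\leq n\max_\nu\|Y_\nu\|.
\end{equation}
Second, $\sum_{\alpha\in\Lambda_\nu}c_\alpha c_\alpha^*\leq q_\nu$ by orthonormality. So the map $\mathbf c^*\phi=\sum_\alpha e_\alpha\otimes c_\alpha^*\phi$ satisfies
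\begin{equation}\label{eq:column}
\|\mathbf c^*\Pi_n\|\leq\sqrt n .
\end{equation}

(1) Since $\bE_\nu Z_{i,\nu}\bE_\nu=0$, we have $X_i-t_i-t_i^*=\sum_\nu q_\nu Z_{i,\nu}q_\nu$. Apply (\ref{eq:few}).

(2) If $\alpha,\beta\in\Lambda_\nu$, then $c_\alpha^*c_\beta=\delta_{\alpha\beta}(1-q_\nu)$. If they belong to different sets $\Lambda_\nu$, then $c_\alpha^*c_\beta=c_\beta c_\alpha^*$. Let $\Gamma$ be the block matrix with $A_{i,\alpha}aA_{j,\beta}$ in row $\beta$ and column $\alpha$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting the diagonal blocks $\Lambda_\nu\times\Lambda_\nu$. Then
\[
t_i^*at_j-\eta_{ij}(a)=-\sum_\nu\bE[Z_{i,\nu}aZ_{j,\nu}]\otimes q_\nu+\mathbf c\,\Gamma'\mathbf c^* .
\]
The first term contributes at most $nR^2$, by (\ref{eq:few}). The second commutes with $\Pi_n$, so by (\ref{eq:column}) it contributes at most $n\|\Gamma'\|\leq2n\|\Gamma\|$. It remains to show that $\|\Gamma\|\leq v^2$.

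Write $A_{i,\alpha}=\sum_{p,q}C_i(\alpha;p,q)F_{p,q}$ in terms of the matrix units $F_{p,q}$. The definition of $v$ says that the matrix $C_i$ has norm at most $v$. We have
\[
\Gamma=(1\otimes C_j)\,\Gamma_0\,(1\otimes C_i^T),
\]
where $\Gamma_0$ has the block $F_{p,q}aF_{p',q'}=a_{q,p'}F_{p,q'}$ in row $(p',q')$ and column $(p,q)$. As an operator on $(\bC^{N_s})^{\otimes3}$, it is given by
\[
\Gamma_0(e_{q'}\otimes e_p\otimes e_q)=e_p\otimes a^Te_q\otimes e_{q'} .
\]
Thus $\|\Gamma_0\|=\|a\|\leq1$, as needed.

(3) If $\nu\neq\nu'$, then $t_{i,\nu}$ commutes with $t_{j,\nu'}$ and with its adjoint. Also $t_{i,\nu}t_{j,\nu}=t_{j,\nu}t_{i,\nu}=0$. Hence $t_it_j=t_jt_i$, and
\[
t_i^*t_j-t_jt_i^*-K_{ij}=-\sum_\nu\left(\bE[Z_{i,\nu}Z_{j,\nu}]\otimes q_\nu+t_{j,\nu}t_{i,\nu}^*\right).
\]
Each summand has norm at most $2R^2$, and (\ref{eq:few}) applies.

(4) The Hilbert--Schmidt norm of $\sum_\alpha u_\alpha A_{i,\alpha}$ on its own leg is at most $v\|u\|$. So the map $L:u\mapsto\sum_\alpha u_\alpha A_{i,\alpha}\xi$ has norm at most $v$. Since $t_i^*(\xi\otimes\phi)=(L\otimes1)\mathbf c^*\phi$, the claim follows from (\ref{eq:column}).
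\end{proof}

\subsection{Limit Systems}
\label{sec:limits}

\begin{cons}\label{cons:limit}
Consider a sequence of bounded models, indexed by $m$, and integers $n=n_m\geq1$ such that $v\sqrt n+Rn\to0$. We usually suppress the index $m$. Fix a free ultrafilter $\omega$. All limits are taken along $\omega$, and ``for most $m$'' means for all $m$ in a member of $\omega$.

Let $\B$ be the C$^*$-ultraproduct of the algebras $B(\H)$. It acts faithfully on the ultraproduct $\H_\omega$ of the spaces $\H$. Let $\A_s\subseteq\B$ be the ultraproduct of the algebras $M_{N_s}(\bC)$, with the induced maps $\eta_{ij}$. The sequences $a_j$ and $K_{ij}$ define elements of $\B$, and we regard $Q$ as an element of $\W_1$. Let $\rho:\W_0\to\B$ be the $*$-homomorphism that is the identity on each $\A_s$ and sends $\kappa_{ij}$ to $K_{ij}$.

The ultraproduct of the systems in Construction \ref{cons:bifree} is a $\pi$-system, which we denote by $\G^{\bfr}_\pi$. The spectrum of $Q$ on it is the Hausdorff limit of the sets $\spec(T^{\bfr}_\pi)$.

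Next, consider the bounded sequences of vectors in $\H\otimes\L$ that lie in the range of $\Pi_{Cn}$ for some constant $C$. Let $\G$ be their closure in the ultraproduct of the spaces $\H\otimes\L$. The algebra $\B$ acts on $\G$. For each fixed $C$, Lemma \ref{lem:approx}(2) gives
\[
\|t_i^*\Pi_{Cn}\|\leq\|t_i\Pi_{Cn}\|\leq1+o(1).
\]
So the $t_i$ and $t_i^*$ induce mutually adjoint contractions on $\G$. By Lemma \ref{lem:approx}, $\G$ is a Toeplitz system in which $\kappa_{ij}$ acts as $K_{ij}$, and $x_i$ is induced by multiplication by $X_i$.

For $y\in\W_1$, let $y_m$ be the random matrix obtained by substituting $X_i$ for $x_i$, the matrix $K_{ij}$ for $\kappa_{ij}$, and bounded representatives for the elements of the $\A_s$. For the $a_j$ we use the given representatives. The sequence $(y_m)$ induces the action of $y$ on $\G$.
\end{cons}

We say that a self-adjoint element $w\in\W_1$ \emph{fails at $\pi$} if $\rho(E_\pi(y^*wy))$ is not positive for some $y\in\W_1$.

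\begin{lem}\label{lem:fail}
Let $w\in\W_1$ be self-adjoint.
\begin{enumerate}
\item If $w$ fails at $\pi$, then $w$ is not positive on $\G_\pi^{\bfr}$.
\item If $w$ is not positive on $\G_\pi^{\bfr}$, then $w$ fails at some refinement of $\pi$.
\item If $w$ is not positive on $\G$, then $w$ fails at some $\pi$. If all the $K_{ij}$ are zero in $\B$, then $w$ fails at $0_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Embed $\H_\omega$ in $\G_\pi^{\bfr}$ by tensoring with the vacua. Its elements are vacuum vectors, and $E_\pi(y^*wy)$ acts on them as $\rho(E_\pi(y^*wy))$. By Lemma \ref{lem:vacuum}, $\langle y\xi,wy\xi\rangle<0$ for some $\xi\in\H_\omega$.

(2) Apply Proposition \ref{prop:test} to $\G_\pi^{\bfr}$ to obtain $\pi'$, $y$, and $\xi$. Since $\xi\neq0$, every pair $B\in\pi'$ has $\V_B\neq0$, so it is a block of $\pi$. The space $\V_B$ lies in the range of the vacuum projection of $\F_B$. This projection commutes with $\B$, and on its range $\kappa_{ij}$ acts as $K_{ij}$ for $i,j$ on the two legs of $B$. Hence $E_{\pi'}(y^*wy)$ acts on $\xi$ as the element $\rho(E_{\pi'}(y^*wy))$ of $\B$. This element is therefore not positive.

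(3) On $\G$, the algebra $\W_0$ acts through $\rho$ and a $*$-representation of $\B$. So the first claim follows from Proposition \ref{prop:test}. If all the $K_{ij}$ vanish, then $\V_B=0$ for every pair $B$, and the partition obtained must be $0_k$.
\end{proof}

\begin{lem}\label{lem:lower}
Suppose that $\G$ is a $\pi$-system and that $w$ fails at $\pi$. Then for every $\gamma>0$ we have $\bP(w_m\geq0)\leq\gamma^n$ for most $m$.
\end{lem}
\begin{proof}
Choose $y\in\W_1$ and unit vectors $\xi_m\in\H$ such that $\xi=(\xi_m)\in\H_\omega$ satisfies
\[
\langle\xi,\rho(E_\pi(y^*wy))\xi\rangle=-\beta<0 .
\]
Consider the real random variables $\psi_m=\langle y_m\xi_m,w_my_m\xi_m\rangle$. Let $C\geq1$ bound the degree of $y^*wy$ in the $x_i$. Multiplication by $\psi_m$ maps the range of $\Pi_q$ into the range of $\Pi_{q+C}$ for every $q$.

Let $\phi_m\in\Pi_{Cn}\L$ be arbitrary unit vectors. By Lemma \ref{lem:approx}(4), the sequence $(\xi_m\otimes\phi_m)$ is a vacuum vector in $\G$. So Lemma \ref{lem:vacuum} gives $\lim\langle\phi_m,\psi_m\phi_m\rangle=-\beta$. As the $\phi_m$ were arbitrary,
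\[
\lim\|\Pi_{Cn}(\psi_m+\beta)\Pi_{Cn}\|=0 .
\]
Applying the $n$th power of this compression to the constant function $1$ gives $(\psi_m+\beta)^n$. Therefore $\bE(\psi_m+\beta)^{2n}\leq(\gamma\beta^2)^n$ for most $m$. Since $w_m\geq0$ implies $\psi_m\geq0$, Markov's inequality finishes the proof.
\end{proof}

\subsection{From Positivity to Spectra}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat bounded models, at the cost of halving $\delta$. Indeed, given a Gaussian model, replace each $f_\alpha$ by a normalized sum of $p$ independent random signs. This gives a bounded model with the same covariance, and $R\to0$ as $p\to\infty$. Each event in the theorem is a closed condition on the matrices. So the probability bounds pass to the limit by the central limit theorem and the portmanteau theorem.

Suppose one of the three parts is false for some $Q$ and $\eps$. Taking $\delta=1/m$ gives a sequence of counterexamples, to which we apply Construction \ref{cons:limit}. Let $\Sigma_\infty$ be the Hausdorff limit of the sets $\Sigma$. It is the union of the spectra of $Q$ on the systems $\G_\pi^{\bfr}$. In each case we show that the conclusion holds for most $m$, which is a contradiction.

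(1) Choose a real polynomial $h$ with $|h|\leq1$ on $\Sigma_\infty$ and $h\geq4$ at every real point whose distance from $\Sigma_\infty$ is at least $\eps/2$. To construct $h$, use the Weierstrass theorem on a large interval $[-L,L]$, square the resulting polynomial, and add $4(x/L)^{2p}$ with $p$ large.

The element $1-h(Q)^2$ is positive on every $\G_\pi^{\bfr}$. By parts (1) and (3) of Lemma \ref{lem:fail}, it is positive on $\G$. Let $C\geq 1$ bound the degree of $h(Q)$. Then $\|h(T)\Pi_{Cn}\|\leq2$ for most $m$. Summing over an orthonormal basis of $\H$, we obtain
\[
\bE\Tr h(T)^{2n}=\sum_{\xi}\|h(T)^n(\xi\otimes1)\|^2\leq D\,\|h(T)\Pi_{Cn}\|^{2n}\leq D4^n .
\]
Hence $\bP(\|h(T)\|\geq4)\leq D4^{-n}$. Outside this event, $\spec(T)$ lies within $\eps/2$ of $\Sigma_\infty$. Since $\Sigma_\infty$ lies within $\eps/2$ of $\Sigma$ for most $m$, the conclusion follows.

(2) Let $\Sigma'$ be a finite $\eps/4$-dense subset of $\Sigma_\infty$, and fix $\mu\in\Sigma'$. The element
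\[
w=(Q-\mu)^2-\eps^2/4
\]
is not positive on one of the limit bi-free systems. By Lemma \ref{lem:fail}(2), it fails at some $\pi$.

The models resampled along $\pi$ are bounded models with the same $v$, $R$, and $\eta_{ij}$. Their cross-covariances are unchanged within blocks of $\pi$ and are zero between blocks. So their limit system is a $\pi$-system, and $w$ still fails at $\pi$. Apply Lemma \ref{lem:lower} with $\gamma=1/(2|\Sigma'|)$. For most $m$, the operator $T_\pi^{\res}$ has an eigenvalue within $\eps/2$ of $\mu$ with probability at least $1-\gamma^n$. Now take a union bound over $\Sigma'$, and use that $\Sigma$ lies within $\eps/4$ of $\Sigma_\infty$ for most $m$.

(3) Here all the $K_{ij}$ vanish in $\B$, so $\G$ is a $0_k$-system. Repeat both arguments with $\spec(T_{0_k}^{\bfr})$ in place of $\Sigma$. The first applies by the last assertion of Lemma \ref{lem:fail}(3). In the second, $w$ fails at $0_k$, so Lemma \ref{lem:lower} applies to the original models without resampling. The two exceptional probabilities add up to at most $2D2^{-n}$.
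\end{proof}

\section{Isotropic Models and Bi-Free Central Limit Distributions}
\label{sec:isotropic}

This section treats a class of models with two legs for which no resampling is needed and the spectrum can be described with scalar bi-free operators.

\subsection{The Spectrum of an Isotropic Pair}
Consider a tensor model with $X_1,\ldots,X_d$ on the first leg, $Y_1,\ldots,Y_d$ on the second, and no deterministic matrices. We call it \emph{isotropic} if there is a matrix $K$ such that
\[
\bE[X_iX_j]=\delta_{ij}1,\qquad\bE[Y_iY_j]=\delta_{ij}1,\qquad\bE[X_i\otimes Y_j]=\delta_{ij}K.
\]
For example, one may take independent copies of a single pair $(X,Y)$ with $\bE X^2=1$ and $\bE Y^2=1$.

For $\lambda\in[-1,1]$, define operators on $\F$ by
\[
l_j=l(e_{2j}),\qquad r_j=r\left(\lambda e_{2j}+\sqrt{1-\lambda^2}\,e_{2j-1}\right),\qquad S_j=l_j+l_j^*,\qquad S_j^\lambda=r_j+r_j^* .
\]
The pairs $(S_j,S_j^\lambda)$ are bi-free. Each has the bi-free central limit distribution with unit variances and mixed second order cumulants equal to $\lambda$.

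\begin{thm}\label{thm:isotropic}
Let $Q$ be a self-adjoint polynomial in $2d+1$ self-adjoint variables, and let $\eps>0$. There is $\delta>0$ such that the following holds for every isotropic model and every $n\geq1$ with $v\sqrt n+Rn\leq\delta$. With probability at least $1-2D2^{-n}$, the Hausdorff distance between
\[
\spec Q(X\otimes1,\,1\otimes Y,\,K)\qquad\text{and}\qquad\bigcup_{\lambda\in\spec(K)}\spec Q(S,\,S^\lambda,\,\lambda P_\Omega)
\]
is at most $\eps$.
\end{thm}
\begin{proof}
As before, it suffices to rule out a sequence of bounded counterexamples. Since $\eta_{ij}(1)=\delta_{ij}$, everything in Section \ref{sec:limits} remains valid with $\A_1=\A_2=\bC$. We regard $Q$ as an element of $\W_1$, with its last variable equal to the symbol $\kappa$ for the pair $X_1,Y_1$.

Write $X_1=\sum f_\alpha A_\alpha$ and $Y_1=\sum f_\alpha A'_\alpha$. The Gram matrix $[\Tr(A_\alpha A_\beta)]$ has norm at most $v^2$, so
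\[
\Tr K^2=\sum_{\alpha,\beta}\Tr(A_\alpha A_\beta)\Tr(A'_\alpha A'_\beta)\leq v^2N_2 .
\]
Thus $K$ has an eigenvalue of modulus at most $v$. From now on $K$ denotes the limit element of $\B$, whose spectrum therefore contains $0$. The operator $Q(S,S^\lambda,\lambda P_\Omega)$ is norm continuous in $\lambda$. So the unions in the statement converge to the corresponding union $\Sigma_\infty$ over the spectrum of this limit element.

By (\ref{eq:fock}), the operators $l_j$ and $r_j$ form a Toeplitz system $\F_\lambda$ with $\kappa_{ij}=\delta_{ij}\lambda P_\Omega$. The vector $\Omega$ is a vacuum vector. For $y\in\W$, let $\varphi_y(\lambda)=\langle\Omega,y\Omega\rangle$, computed in $\F_\lambda$. Every system with two legs is a $1_2$-system, and $\F_0$ is also a $0_2$-system. Lemma \ref{lem:vacuum} therefore shows that $\varphi_y$ is a polynomial, and that
\[
\rho(E_{1_2}(y))=\varphi_y(K)\qquad\text{and}\qquad\rho(E_{0_2}(y))=\varphi_y(0)1 .
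\]
Since $0\in\spec(K)$, failure at $0_2$ implies failure at $1_2$.

We claim that a self-adjoint $w\in\W_1$ fails at $1_2$ if and only if it is not positive on $\F_\lambda$ for some $\lambda\in\spec(K)$. If $w$ fails at $1_2$, then $\varphi_{y^*wy}(\lambda)<0$ for some $y$ and some such $\lambda$, so $w$ is not positive on $\F_\lambda$. Conversely, apply Proposition \ref{prop:test} to $\F_\lambda$, where $\V_{\{1,2\}}\subseteq\bC\Omega$. It gives $y$ such that $\varphi_{y^*wy}$ is negative at $\lambda$ or at $0$. Both points lie in $\spec(K)$, which proves the claim.

The arguments for parts (1) and (2) of Theorem \ref{thm:main} now apply to this set $\Sigma_\infty$, with the claim in place of the first two parts of Lemma \ref{lem:fail}. Since $\G$ is a $1_2$-system, Lemma \ref{lem:lower} applies without resampling.
\end{proof}

\subsection{Kraus Operators Supported on a Graph}
Consider a sequence of $\Delta$-regular simple graphs on $N$ vertices with $\Delta/\log^2N\to\infty$. Let $M$ be the adjacency matrix divided by $\Delta$. Form a random self-adjoint matrix by multiplying the edges of the adjacency matrix by independent uniform phases and dividing by $\sqrt\Delta$. Fix $d\geq2$, let $X_1,\ldots,X_d$ be independent copies of this matrix, and define
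\[
\Phi(b)=\frac1d\sum_{j=1}^dX_jbX_j
\]
on $M_N(\bC)$ with the Hilbert--Schmidt inner product. Theorem \ref{thm:isotropic} determines the spectrum of $\Phi$ up to $o(1)$. The following form of the answer is explicit up to an error $2/d$.

\begin{cor}
For every $\eps>0$, the following hold with probability tending to $1$.
\begin{enumerate}
\item The Hausdorff distance between $\spec(\Phi)$ and
\[
\left[-\frac2{\sqrt d},\frac2{\sqrt d}\right]\cup\left\{\lambda+\frac1{d\lambda} \,:\, \lambda\in\spec(M),\ |\lambda|>\frac1{\sqrt d}\right\}
\]
is at most $2/d+\eps$.
\item Suppose that all eigenvalues of $M$, apart from a simple eigenvalue $1$, have modulus at most $1/\sqrt d$. Then the compression of $\Phi$ to the matrices of trace zero has norm at most $2/\sqrt d+2/d+\eps$.
\end{enumerate}
\end{cor}
\begin{proof}
We identify $\Phi$ with $\frac1d\sum X_j\otimes\overline{X_j}$. The model with $Y_j=\overline{X_j}$ is isotropic, and $v=R=\Delta^{-1/2}$. The operator $K$ acts as $M$ on the span of the vectors $e_p\otimes e_p$, and it is zero on the orthogonal complement. So Theorem \ref{thm:isotropic} applies with $n=\lceil3\log_2N\rceil$.

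By (\ref{eq:fock}),
\[
\sum_jS_jS_j^\lambda=d\lambda P_\Omega+V+V^*+H+H^*,\qquad\text{where}\quad V=\sum_jl_jr_j\quad\text{and}\quad H=\sum_jl_jr_j^* .
\]
The $l_j$ are isometries with orthogonal ranges, and so are the $r_j$. Hence $\|H\|\leq1$. Moreover, $V^*V=d$ and $V$ raises degree, so $V/\sqrt d$ is a direct sum of unilateral shifts. One of these shifts starts at $\Omega$.

For the unilateral shift $U$ and real $\theta$, the spectrum of $U+U^*+\theta(1-UU^*)$ is $[-2,2]$, together with the point $\theta+1/\theta$ when $|\theta|>1$. Taking $\theta=\lambda\sqrt d$ determines the spectrum of $d\lambda P_\Omega+V+V^*$. Adding $H+H^*$ moves it by at most $2$ in Hausdorff distance. This proves (1).

For (2), choose a continuous real function $f$ with $f(1)=1$ and $f=0$ on $[-1/\sqrt d,1/\sqrt d]$. Then $f(K)$ is the projection onto the multiples of the identity matrix. Approximate $f$ uniformly on $[-1,1]$ by polynomials, and apply Theorem \ref{thm:isotropic} to the corresponding approximations of $(1-f(K))\Phi(1-f(K))$. This is legitimate because $\|\Phi\|$ is bounded with high probability by (1). For $\lambda=1$, the compression by $1-f(P_\Omega)=1-P_\Omega$ removes the term $dP_\Omega$. For $|\lambda|\leq1/\sqrt d$, that term creates no point outside $[-2\sqrt d,2\sqrt d]$. In both cases the limiting operator has norm at most $(2\sqrt d+2)/d$.
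\end{proof}

\end{document}
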